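\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}

\begin{document}

\title{\bf Summing the Modes of the\\ Black Hole Information Retrieval Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The gravitational back reaction that imprints in-going matter on out-going particles is diagonalized for all non-extreme Kerr--Newman black holes. The information it transfers is then summed over all transverse modes, without a cut-off. The sum is finite for every state whose momentum fluctuations have a bounded density, point particles included. When the out-going particles are in a coherent state it obeys an area bound, whatever goes in. For dense beams it is computed exactly, and on a large Schwarzschild horizon of area $A$ it becomes $\pi^2G\sqrt{w_\inn w_\out}\,A$, where $w_\inn$ and $w_\out$ are the fluctuation densities.
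\end{abstract}

\section{Introduction}

This paper starts from a difficulty that 't~Hooft left open in Ref.~\cite{tH15}. Matter falling into a black hole displaces the particles that come out, and so passes information to them. In Ref.~\cite{tH15} this process was split into independent transverse waves, and each wave was solved in closed form. Every wave has a finite entropy, but the sum over waves diverges quadratically. The construction has since been carried over to spherical harmonics \cite{tH16}, recast in terms of inverted oscillators \cite{BGP}, and recovered from graviton exchange \cite{GGH}, where an entropy has also been read off from inelastic multiplicities. The sum over waves itself has been made finite by a sharp cut-off \cite{tH16} or by a smooth one \cite{MH}. We know of no evaluation that does without.

We keep the interaction of Ref.~\cite{tH15}, but drop its postulate that the in- and out-going momentum distributions span one and the same Hilbert space. The matter keeps its ordinary Hilbert space, and we ask how much information $I$ about the in-going particles ends up in the out-going ones. This takes the place of the thermal entropy of the waves. The only condition on the states is that the momentum fluctuations per unit area are bounded.

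We begin by writing the back reaction for a rotating, charged horizon, and we diagonalize it there. The couplings of the modes fall off as $c/j$, where $j$ labels the modes and $c$ is proportional to the horizon area $A$. We then sum over all modes, with three results. For arbitrary states, $I$ is finite and grows at most as $A\log A$, Eq.~\eqref{general}. If the out-going particles form a uniform coherent beam, $I$ grows at most as $A$, for any in-going state, Eq.~\eqref{areabound}. For a dense out-going beam we find the largest possible $I$ exactly, Eq.~\eqref{capacity}, and it tends to $\frac12\pi^2c$, Eq.~\eqref{arealaw}. We also show why the postulate leads to a divergence. The coefficient of our area law depends on the state of the matter; we do not derive the Bekenstein--Hawking value $1/4G$.

\section{The back reaction}

Shock waves on a horizon were found by Dray and 't~Hooft \cite{DtH}, and for rotating holes in Refs.~\cite{BS,BD}. We need them in a form that displays their positivity. This follows most easily from the area of a displaced cross-section, as was done for static horizons in Ref.~\cite{LY}.

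With $\hbar=1$, $\Delta=(r-r_+)(r-r_-)$, $\Sigma=r^2+a^2\cos^2\theta$ and $\Pi=(r^2+a^2)^2-\Delta a^2\sin^2\theta$, the Kerr--Newman metric is
\begin{equation}
\dd s^2=-\frac{\Sigma\Delta}{\Pi}\dd t^2+\frac{\Sigma}{\Delta}\dd r^2+\Sigma\,\dd\theta^2+\frac{\Pi\sin^2\theta}{\Sigma}(\dd\varphi-\varpi\,\dd t)^2,\qquad \varpi=\frac{a(r^2+a^2-\Delta)}{\Pi}.
\end{equation}
Put $R^2=r_+^2+a^2$. The area, angular velocity and surface gravity are $A=4\pi R^2$, $\Omega=a/R^2$ and $\kappa=(r_+-r_-)/2R^2>0$. We pass to the co-rotating angle $\varphi-\Omega t$, again called $\varphi$, and define null coordinates by $V/U=-e^{2\kappa t}$ and $r-r_+=-\kappa UV$. To first order in $UV$,
\begin{equation}
\Delta=-2\kappa^2R^2UV,\qquad \sqrt\Pi=R^2(1-W\,UV),\qquad \varpi-\Omega=2\kappa b\,UV,
\end{equation}
where
\begin{equation}
W=\frac{2\kappa r_+-\kappa^2a^2\sin^2\theta}{R^2},\qquad b=\Omega\Big(\frac{r_+}{R^2}+\kappa F\Big),\qquad F=1-\frac{a^2\sin^2\theta}{R^2}.
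\end{equation}
Since $a^2\le r_+^2$, we have $\frac12\le F\le1$. Up to terms of fourth order in $U$ and $V$,
\begin{equation}
\dd s^2=-2F\,\dd U\dd V+\Sigma\,\dd\theta^2+\frac{\Pi\sin^2\theta}{\Sigma}\big(\dd\varphi-b\,(U\dd V-V\dd U)\big)^2 .
\end{equation}

Write $x=(\theta,\varphi)$, and let $\langle f,g\rangle=\int fg\,\dd A$ on the horizon, with $\dd A=R^2\sin\theta\,\dd\theta\,\dd\varphi$. To bilinear order, the area of the surface $U=u(x)$, $V=v(x)$ differs from $A$ by
\begin{equation}\label{dA}
\delta A=-\int\big[F\,\nabla u\cdot\nabla v+Wuv+b\,(u\,\partial_\varphi v-v\,\partial_\varphi u)\big]\dd A=-\langle u,Lv\rangle,
\end{equation}
with
\begin{equation}\label{L}
L=-\nabla\!\cdot F\nabla+W+2b\,\partial_\varphi,\qquad
-R^2\,\nabla\!\cdot F\nabla=-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta-\frac{F^2}{\sin^2\theta}\partial_\varphi^2 .
\end{equation}
This is the stability operator \cite{AMS} of the cross-section.

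Now let a thin shell fall in along $V=0$, with momentum distribution $P_\inn(x)=\int T_{VV}\dd V$. The null surface $U=0$ has no expansion before it meets the shell. By Raychaudhuri's equation it leaves with expansion $-8\pi GP_\inn$. Behind the shell it emerges from a displaced cut $U=u(x)$, whose expansion is $-L^\dagger u$ according to Eq.~\eqref{dA}. The same reasoning applies to an out-going shell, with $P_\out=\int T_{UU}\dd U$. The two displacements therefore obey
\begin{equation}\label{shift}
L^\dagger u=8\pi G\,P_\inn,\qquad Lv=8\pi G\,P_\out .
\end{equation}
For Schwarzschild, $R^2L=\ell^2+\ell+1$, as in Ref.~\cite{tH16}. For Kerr, $-R^2L^\dagger$ is the operator in Eq.~(3.10) of Ref.~\cite{BD} at zero cosmological constant.

Rotation spoils the self-adjointness of $L$, but not its positivity. From $\kappa a^2\le r_+/2$ we get $W\ge 3\kappa r_+/2R^2>0$, and for real $f\ne0$,
\begin{equation}\label{pos}
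\langle f,Lf\rangle=\int\big(F|\nabla f|^2+Wf^2\big)\dd A>0 .
\end{equation}
The elliptic operators $L$ and $L^\dagger$ are thus invertible for every non-extreme hole.

\section{Algebra}

Write $P(f)=\int fP\,\dd A$. For particles with longitudinal momenta $k_i$ at the points $x_i$, this is $\sum_ik_if(x_i)$. The operators $P_\inn(f)$ commute with one another and generate the displacements of the in-going matter. The $P_\out(f)$ do the same for the out-going matter. Both equations \eqref{shift} are produced by the single operator
\begin{equation}\label{S}
\hat S=\exp\big(8\pi iG\,\langle P_\inn,L^{-1}P_\out\rangle\big).
\end{equation}
This is the kernel of Ref.~\cite{tH15}, now read as a unitary operator on $\mathcal H_\inn\otimes\mathcal H_\out$, as in Refs.~\cite{KVV,PT}. It is our only dynamical input. Like Ref.~\cite{tH15}, it rests on the eikonal approximation and omits the other forces. No further approximation will be made.

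The two sides start in a product state. We take it to be pure, by including in $\mathcal H_\inn$ and $\mathcal H_\out$ whatever purifies each side. We require that, for all smooth real $f$,
\begin{equation}\label{var}
\operatorname{Var}P_\inn(f)\le\int w_\inn f^2\,\dd A,\qquad \operatorname{Var}P_\out(f)\le\int w_\out f^2\,\dd A,
\end{equation}
with smooth positive functions $w_\inn$ and $w_\out$. Note that this is not a cut-off, since it allows fluctuations of equal strength at all wave numbers. In a coherent beam with $n(\dd k)$ point particles per unit area, the particles are Poisson distributed, and equality holds with $w=\int k^2n(\dd k)$.

The mean values of $P_\inn$ and $P_\out$, which we take to be smooth, contribute factors to $\hat S$ that act on one side only. These do not change any entropy, so we subtract the means. Let $p$ and $q$ denote the eigenvalues of the remaining in- and out-going operators, and let $\mu$ and $\nu$ be their probability distributions. Functions of these operators, applied to the initial state, span a space isomorphic to $L^2(\mu)\otimes L^2(\nu)$. There the initial state is the constant function $1$, and the final state is
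\begin{equation}
\Psi(p,q)=e^{i\Theta(p,q)},\qquad \Theta=8\pi G\,\langle p,L^{-1}q\rangle .
\end{equation}
With $\psi_p=\Psi(p,\cdot)$, the out-going side is left in the state $\rho$, and we define
\begin{equation}\label{I}
\rho=\int\dd\mu(p)\,|\psi_p\rangle\langle\psi_p|,\qquad I=S(\rho)=-\Tr\rho\log\rho .
\end{equation}

This is the entanglement created between the two sides. It is also the retrieved information, in the following sense. Encode a message in any ensemble of in-going states whose average momentum distribution is $\mu$. The out-going states then average to $\rho$, so their Holevo information \cite{Holevo} is at most $I$. It equals $I$ when the message is $p$ itself.

\section{Eigen modes}

The eigenfunctions of $L$ are not orthogonal in general, so we use singular values. The operator
\begin{equation}
K=8\pi G\,w_\inn^{1/2}L^{-1}w_\out^{1/2}
\end{equation}
is compact, and neither $K$ nor $K^\dagger$ has a kernel. There are smooth real orthonormal bases $e_j$ and $f_j$, and numbers $\sigma_1\ge\sigma_2\ge\dots>0$, with $Kf_j=\sigma_je_j$ and $K^\dagger e_j=\sigma_jf_j$. Let $p_j$ and $q_j$ be the operators $P_\inn(e_j/\sqrt{w_\inn})$ and $P_\out(f_j/\sqrt{w_\out})$ with their means subtracted. Then
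\begin{equation}\label{diag}
\Theta=\sum_j\sigma_j\,p_jq_j .
\end{equation}
Condition \eqref{var} says that the covariance matrices $C_p$ and $C_q$ of these variables are at most the unit matrix.

The inverse of $K^\dagger K$ is a positive elliptic operator of fourth order, with principal symbol $F^2\tilde k^4/\big((8\pi G)^2w_\inn w_\out\big)$, where $\tilde k$ is the transverse wave number. Weyl's law \cite{Hormander} states that the number of eigenvalues below a large value is asymptotic to the corresponding phase space volume divided by $(2\pi)^2$. Here it gives
\begin{equation}\label{weyl}
\lim_{j\to\infty}j\sigma_j=c\equiv2G\int\sqrt{w_\inn w_\out}\;\frac{\dd A}{F},\qquad c\le c_*\equiv\sup_j\,j\sigma_j<\infty .
\end{equation}
By a large horizon we mean the limit in which all lengths of the hole are scaled up together, with $w_\inn$ and $w_\out$ fixed as functions of the angles. Since $L$ scales as $1/A$, all the $\sigma_j$, and with them $c$ and $c_*$, are then exactly proportional to $A$. For Schwarzschild with constant densities, $\sigma_{\ell m}=c/(\ell^2+\ell+1)$ and $c_*=4c/3$.

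Let $\Theta_J$ be the sum of the first $J$ terms of Eq.~\eqref{diag}, and let $\Psi_J=e^{i\Theta_J}$. For any finite set of modes, with $\sigma$ the diagonal matrix of their couplings, the mean square of the phase is $\Tr(\sigma C_p\sigma C_q)\le\Tr\sigma^2$. So the series \eqref{diag} converges in $L^2(\mu\times\nu)$, which defines $\Psi$, and
\begin{equation}\label{trunc}
\|\Psi-\Psi_J\|\le\|\Theta-\Theta_J\|\le\Big(\sum_{j>J}\sigma_j^2\Big)^{1/2}\le\frac{c_*}{\sqrt J}.
\end{equation}

Suppose for a moment that we adopt the postulate of Ref.~\cite{tH15}, so that $e^{i\Theta}$ is a matrix element between two bases of one Hilbert space. By Eq.~\eqref{diag} it is a product of one-dimensional Fourier kernels. The reflection coefficients in Section~4 of Ref.~\cite{tH15} then hold for every Kerr--Newman hole, with $8\pi G/\tilde k^2$ replaced by $\sigma_j$. But the postulate also implies $|[p_j,q_j]|=1/\sigma_j$. The uncertainty relation makes this compatible with Eq.~\eqref{var} only if $\sigma_j\ge\frac12$, which holds for at most $2c_*$ modes. Imposing it on all modes requires fluctuation densities that grow without bound with $\tilde k$. No mode is then weakly coupled, and so the terms in a sum over modes do not decrease.

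We return to Eq.~\eqref{I}. Consider first the case where the $q_j$ are independent Gaussian variables of unit variance. Each out-going mode then starts with the wave function $e^{-q_j^2/4}$, and $\hat S$ shifts $z_j=-i\partial/\partial q_j$ by $\sigma_jp_j$. Writing
\begin{equation}
\sigma_j=\frac1{2\sinh s_j},
\end{equation}
we find in the final state $\langle q_j^2\rangle=1$ and $\langle z_j^2\rangle\le\frac14+\sigma_j^2=\eta_j^2$, where $\eta_j=\frac12\coth s_j$. The oscillator energy $\frac12(\eta_jq_j^2+z_j^2/\eta_j)$ is thus at most $\eta_j$. At that energy the entropy is largest in the thermal state with Boltzmann factor $e^{-2s_j}$, where it equals $h(\sigma_j)$, with
\begin{equation}\label{h}
h(\sigma)=\frac{2s}{e^{2s}-1}-\log(1-e^{-2s}),\qquad \frac{\dd h}{\dd s}=-\frac{s}{\sinh^2s}.
\end{equation}
Apply subadditivity of the entropy to $\Psi_J$, and let $J\to\infty$, using Eq.~\eqref{trunc} and the lower semicontinuity of the entropy. For every in-going distribution,
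\begin{equation}\label{gauss}
I\le\sum_jh(\sigma_j)\qquad(\nu\text{ Gaussian}).
\end{equation}
If the $p_j$ are also independent unit Gaussians, $\rho$ is the product of these thermal states, and equality holds. For small $\sigma$ we have $h\simeq\sigma^2\log\sigma^{-2}$, so the sum converges.

The one-mode calculation is standard in the theory of Gaussian channels \cite{HSH}, and a formula of the same type is known for gluons in the colour glass condensate \cite{KL}. It cannot be applied directly to particles, whose momentum distributions are positive and far from Gaussian at short distances. Their modes are not independent either. We turn to this next.

\section{The sum over modes}

We now assume nothing beyond Eq.~\eqref{var}. The estimate \eqref{trunc} is not sufficient, because a small change of a state can carry an unbounded entropy. As in proofs of area laws for spin chains \cite{Hastings}, we control the entropy through approximations of low rank.

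Let $r_1\ge r_2\ge\dots$ be the eigenvalues of $\rho$, and for $y>0$ put
\begin{equation}
\tau(y)=\sum_{n>e^y}r_n .
\end{equation}
The $\sqrt{r_n}$ are the singular values of the integral kernel $\Psi(p,q)$. Hence $\sqrt{\tau(y)}$ is the distance in $L^2(\mu\times\nu)$ from $\Psi$ to the kernels of rank at most $e^y$.

Introduce the vectors $\bp=(\sqrt{\sigma_j}\,p_j)_{j\le J}$ and $\bq=(\sqrt{\sigma_j}\,q_j)_{j\le J}$, so that $\Theta_J=\bp\cdot\bq$. The mean values of $|\bp|^2$ and $|\bq|^2$ are at most $\sum_{j\le J}\sigma_j\le c_*(1+\log J)$. For $T>0$ define
\begin{equation}
\Phi=1+(\Psi_J-1)(1-X)_+,\qquad X=|\bp||\bq|/T .
\end{equation}
Then $|\Psi_J-\Phi|\le2X$. Since $\bp$ and $\bq$ are independent,
\begin{equation}\label{phi}
\|\Psi_J-\Phi\|\le2c_*(1+\log J)/T .
\end{equation}

The kernel $\Phi$ has a trace norm that is bounded independently of $J$. To see this, expand it in terms of the unit vectors $\hat\bp$ and $\hat\bq$,
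\begin{equation}
\Phi=1+\sum_{m\ge1}\frac{(iT)^m}{m!}\,(\hat\bp\cdot\hat\bq)^m\,X^m(1-X)_+ ,
\end{equation}
and insert the Mellin representation
\begin{equation}
X^m(1-X)_+=\int_{-\infty}^\infty\frac{\dd\omega}{2\pi}\,\frac{X^{-i\omega}}{(m+i\omega)(m+1+i\omega)}\qquad(X>0).
\end{equation}
The kernel $(\hat\bp\cdot\hat\bq)^mX^{-i\omega}$ is the scalar product of a unit vector that depends only on $p$ with a unit vector that depends only on $q$. (Where $\bp$ or $\bq$ vanishes we take the corresponding vector to be zero.) It is therefore a product of two operators of Hilbert--Schmidt norm at most one, and its trace norm is at most one. The $\omega$ integral of the absolute value of the weight is at most $1/2m$. Thus
\begin{equation}
\|\Phi\|_1\le1+\sum_{m\ge1}\frac{T^m}{2m\,m!}\le e^T .
\end{equation}
The singular values of $\Phi$ with index larger than $e^y$ are each at most $e^{T-y}$, and their sum is at most $e^T$. Discarding them changes $\Phi$ by at most $e^{T-y/2}$ in $L^2$.

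Add this error to those of Eqs.~\eqref{trunc} and \eqref{phi}, and choose $T=y/4$ and $J=\lceil y^2\rceil$. The result is
\begin{equation}\label{tail}
\sqrt{\tau(y)}\le e^{-y/4}+16\,c_*\,\frac{\lambda(y)}{y},\qquad\lambda(y)=1+\log(1+y).
\end{equation}
Let $M(y)$ be the sum of all $r_n$ that are smaller than $e^{-2y}$. Then
\begin{equation}\label{M}
I=2\int_0^\infty M(y)\,\dd y,\qquad M(y)\le\min\big(1,\ \tau(y)+e^{-y}\big).
\end{equation}
For $y\ge y_0$ we have $\lambda(y)\le\lambda(y_0)+\log(y/y_0)$, so that $\int_{y_0}^\infty\lambda^2y^{-2}\dd y\le5\lambda(y_0)^2/y_0$. Splitting the integral \eqref{M} at $y_0=(1+c_*)\log(2+c_*)$, we arrive at
\begin{equation}\label{general}
\boxed{\;I\le C\,(1+c_*)\log(2+c_*)\;}
\end{equation}
with a numerical constant $C$. The retrieved information is finite for all states obeying Eq.~\eqref{var}. The bound contains no cut-off, and it does not refer to the number of particles or of particle species.

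The same estimate shows that $I$ is continuous. Consider a sequence of states obeying Eq.~\eqref{var} with fixed $w_\inn$ and $w_\out$, such that every finite set of the $p_j$, and of the $q_j$, converges in distribution. For the state $\rho_J$ obtained from $\Psi_J$,
\begin{equation}
\Tr\rho_J^{\,n}=\int\prod_{l=1}^n\dd\mu(p^l)\,\dd\nu(q^l)\;\exp\Big(i\sum_{l=1}^n\Theta_J(p^l-p^{l+1},q^l)\Big),\qquad p^{n+1}=p^1 .
\end{equation}
The integrand is a bounded continuous function of finitely many variables, so this converges. By Eq.~\eqref{trunc}, it differs from $\Tr\rho^n$ by at most $2nc_*/\sqrt J$, uniformly along the sequence. All moments of the probability measure $\sum_nr_n\delta_{r_n}$ on $[0,1]$ therefore converge, and the measure converges weakly. The entropy is the integral of $-\log r$ with this measure. Its part $\min(-\log r,2y_1)$ is bounded and continuous. The remainder is $2\int_{y_1}^\infty M\,\dd y$, which is uniformly small for large $y_1$ by Eqs.~\eqref{tail} and \eqref{M}. Hence $I$ converges to its value for the limiting distributions.

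\section{The retrieved entropy}

We first remove the logarithm from Eq.~\eqref{general} when the out-going particles form a uniform coherent beam. The in-going state remains arbitrary. Take $w_\inn$ constant, and let the beam have $n(\dd k)$ particles per unit area, with $0<k\le k_{\max}$ and finite total density $\bar n$. Put
\begin{equation}
w_\out=\int k^2n(\dd k),\qquad B=\frac{\bar n\,k_{\max}^2}{w_\out},\qquad k_0^2=8\pi G\sqrt{w_\inn w_\out}.
\end{equation}
The number $B$ measures the spread of the momenta, and equals $1$ when they are sharp. The one-particle space is $L^2(n)\otimes L^2(\dd A)$, in which the amplitude of the beam is the function $1$. For given $p$, the operator $\hat S$ turns this amplitude into $e^{iku(x)}$, where $u=w_\out^{-1/2}\sum_j\sigma_jp_jf_j$.

The long waves produce large displacements but carry little information. We separate them by conditioning on a noisy observation, a device familiar from information theory (see for instance Ref.~\cite{Eldan}). For the modes with $\sigma_j\ge1$, let $Z_j=\sigma_jp_j+\xi_j$, with independent unit Gaussians $\xi_j$. The Shannon information between $Z$ and $p$ is at most
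\begin{equation}
\sum_j\tfrac12\log(1+\sigma_j^2)\le\int_0^\infty\tfrac12\log(1+c_*^2/j^2)\,\dd j=\tfrac12\pi c_* .
\end{equation}
By data processing, this also bounds $S(\rho)-\E\,S(\rho_Z)$, where $\rho_Z$ is the out-going state given $Z$, and $\E$ denotes the average. For given $Z$ we can undo the displacement $w_\out^{-1/2}\sum Z_jf_j$ by a unitary operator. The displacement that remains is
\begin{equation}
\delta=w_\out^{-1/2}\Big(\sum_{\sigma_j<1}\sigma_jp_jf_j-\sum_{\sigma_j\ge1}\xi_jf_j\Big).
\end{equation}
Since $C_p\le1$, every positive operator $Q$ obeys
\begin{equation}\label{cov}
w_\out\,\E\langle\delta,Q\delta\rangle\le\sum_j\min(1,\sigma_j^2)\,\langle f_j,Qf_j\rangle .
\end{equation}

By concavity, $\E\,S(\rho_Z)$ is at most the entropy of the mixture of coherent states with amplitudes $e^{ik\delta}$. A Weyl translation replaces these amplitudes by $\phi=e^{ik\delta}-1$. Gibbs' inequality, applied to the second quantization of a positive one-particle operator $H$, now gives
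\begin{equation}\label{gibbs}
I\le\tfrac12\pi c_*+\E\langle\phi|H|\phi\rangle-\Tr\log(1-e^{-H}).
\end{equation}
We choose $H=1+N+D$. Here $N$ acts on $L^2(n)$, with eigenvalue $d$ on the orthogonal polynomial of degree $d$, and $D=(-\nabla\!\cdot F\nabla)^{1/2}/k_0$.

The three terms of $H$ are estimated in turn. First, $|\phi|\le k|\delta|$ gives $\|\phi\|^2\le w_\out\|\delta\|^2$.

Next, at a fixed point $x$, the expectation value of $N$ is the sum over $d\ge1$ of the squared distances from $\phi$ to the polynomials of degree less than $d$. Approximating $\phi$ either by $-1$ or by its Taylor polynomial, and writing $y=k_{\max}|\delta(x)|$, we bound this sum by
\begin{equation}
\bar n\sum_{d\ge1}\min\big(1,\,y^{2d}/d!^2\big)\le6\,\bar n\,y^2 .
\end{equation}
For $y\le1$ this inequality follows from $\sum_{d\ge1} d!^{-2}<2$. For $y>1$ it holds because the terms with $d\ge2ey$ are at most $4^{-d}$. Thus $\langle\phi|N|\phi\rangle\le6B\,w_\out\|\delta\|^2$.

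Finally, with $\Lambda=-\nabla\!\cdot F\nabla$, we have $\sqrt\Lambda=(4\pi)^{-1/2}\int_0^\infty(1-e^{-t\Lambda})\,t^{-3/2}\dd t$. The heat kernel is positive and integrates to one. So the quadratic form of $D$ is an integral of $|\phi(x)-\phi(x')|^2$ with a positive weight. From $|\phi(x)-\phi(x')|\le k|\delta(x)-\delta(x')|$ we get $\langle\phi|D|\phi\rangle\le w_\out\langle\delta,D\delta\rangle$. For constant densities $L^\dagger f_j=k_0^2e_j/\sigma_j$, so Eq.~\eqref{pos} gives $\langle f_j,D^2f_j\rangle\le1/\sigma_j$, and hence $\langle f_j,Df_j\rangle\le\sigma_j^{-1/2}$.

Inserting these estimates in Eq.~\eqref{cov}, and using $\sigma_j\le c_*/j$,
\begin{equation}
\E\langle\phi|H|\phi\rangle\le(1+6B)\sum_j\min(1,\sigma_j^2)+\sum_j\min(1,\sigma_j^{3/2})\le(5+12B)\,c_* .
\end{equation}
The last term of Eq.~\eqref{gibbs} is at most $e^{-1}(1-e^{-1})^{-2}\Tr e^{-D}\le\Tr e^{-D}$. By Eq.~\eqref{L} and $\frac12\le F\le1$, the operator $R^2\Lambda$ is at least one quarter of the Laplacian on the unit sphere. The min-max principle and $k_0^2R^2\le c\le c_*$ then give
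\begin{equation}
\Tr e^{-D}\le\sum_\ell(2\ell+1)\,e^{-\ell/2k_0R}\le2(1+2k_0R)^2\le4+16\,c_* .
\end{equation}
Altogether,
\begin{equation}\label{areabound}
\boxed{\;I\le4+(23+12B)\,c_*\;}
\end{equation}
for every in-going state obeying Eq.~\eqref{var}, and for any density of the beam. Since $c_*$ is proportional to $A$, this is an area bound.

The exact coefficient can be found for dense beams, which need not be uniform. Multiply the number of particles in a coherent beam by $\mathcal N$, and divide their momenta by $\sqrt{\mathcal N}$. This leaves $w$ unchanged. The logarithm of the characteristic function of $P(f)$, with its mean subtracted, is
\begin{equation}
\mathcal N\int\dd A\,n(\dd k)\Big(e^{ikf/\sqrt{\mathcal N}}-1-\frac{ikf}{\sqrt{\mathcal N}}\Big)\ \longrightarrow\ -\frac12\int wf^2\,\dd A .
\end{equation}
The mode variables thus converge in distribution to independent unit Gaussians. If both beams are made dense, the continuity established in Section~5 shows that $I$ tends to $\sum_jh(\sigma_j)$.

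No choice of in-going states does better. Indeed, the variances are bounded, so any sequence of in-going states has a subsequence along which all finite sets of the $p_j$ converge in distribution. The limit still has $C_p\le1$, and Eq.~\eqref{gauss} applies to it. Taking the supremum over all in-going states that obey Eq.~\eqref{var}, we conclude that
\begin{equation}\label{capacity}
\boxed{\;I_{\max}\equiv\lim_{\mathcal N\to\infty}\ \sup_{\inn}\,I=\sum_{j=1}^\infty h(\sigma_j)\;}
\end{equation}

It remains to take the horizon large. Let $m(\sigma)$ be the number of modes with $\sigma_j>\sigma$. Then $I_{\max}=\int_0^\infty h'(\sigma)\,m(\sigma)\,\dd\sigma$. We have $m(\sigma)\le c_*/\sigma$, and Eq.~\eqref{weyl} gives $m(\sigma)/c\to1/\sigma$ as $A\to\infty$. The ratio $c_*/c$ stays fixed, so dominated convergence and Eq.~\eqref{h} yield
\begin{equation}
\frac{I_{\max}}{c}\ \longrightarrow\ \int_0^\infty\frac{h'(\sigma)}{\sigma}\,\dd\sigma=2\int_0^\infty\frac{s\,\dd s}{\sinh s}=\frac{\pi^2}{2}.
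\end{equation}
Our final result is therefore
\begin{equation}\label{arealaw}
\boxed{\;I_{\max}=\big(1+o(1)\big)\,\pi^2G\int\sqrt{w_\inn w_\out}\;\frac{\dd A}{F}\;}
\end{equation}
The quantities $w/F$ are the densities in null coordinates that are locally normalized to $\dd s^2=-2\,\dd U\dd V$. In terms of these, the law is local and boost invariant, and it is the same for all values of the spin and the charge.

\section{Discussion}

In Ref.~\cite{tH15} the divergence of the mode sum was attributed to the transverse gravitational forces, which had been left out. We have left them out as well, and the retrieved information is finite all the same. For Schwarzschild with constant densities, Eq.~\eqref{arealaw} reads
\begin{equation}
I_{\max}\simeq\frac{\pi}{8}\,k_0^2A=\frac{\pi Gk_0^2}{2}\cdot\frac{A}{4G}.
\end{equation}
The scale $k_0$ plays the part of the cut-off, but it is set by the matter. A mode has $\sigma\simeq k_0^2/\tilde k^2$, and the modes with $\sigma<\varepsilon$ supply a fraction of order $\int_0^\varepsilon h\,\sigma^{-2}\dd\sigma=O(\varepsilon\log\varepsilon^{-1})$ of the total. When $Gk_0^2\ll1$, the Planckian modes, for which Eq.~\eqref{S} is doubtful, contribute almost nothing. The value $A/4G$ would be reached at $k_0^2=2/\pi G$, where the eikonal approximation can no longer be trusted. Our calculation does not explain that value.

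Note that $I$ is not a count of black hole micro-states. The operator \eqref{S} passes on the in-going momentum distribution and nothing else. It does so only if there are out-going excitations to receive it. In the local vacuum the $P_\out(f)$ vanish and $I=0$, in agreement with Polchinski's observation \cite{Polchinski} that vacuum fluctuations carry no message. Also, $I$ refers to all out-going particles, including any that are displaced behind the horizon, and to whatever purifies them. The Holevo information in the particles that escape can only be smaller, so our upper bounds apply to it. A different capacity, that of a traversable wormhole in two-dimensional gravity, was computed in Ref.~\cite{LYZ}; no transverse modes occur there.

We do not know whether the logarithm in Eq.~\eqref{general} is needed for some strongly correlated out-going states, or whether an area bound holds for all of them. Equation~\eqref{arealaw} shows that this logarithm is the most that could be removed.

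\end{document}
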